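\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathcal{SW}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{The Optimal Approximation Ratio of Simultaneous XOS Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidders with XOS valuations over $m$ items each send one message to an auctioneer, who then allocates the items. Braverman, Mao and Weinberg gave a randomized protocol with polynomial communication that obtains $3/4$ of the optimal welfare for two \emph{binary} XOS bidders. For two general XOS bidders they obtained $23/32\approx 0.719$. We characterize the optimal ratio for general XOS valuations:
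\begin{itemize}
\item For every fixed number $n$ of bidders, the optimal ratio of randomized simultaneous protocols equals the value $\rho_n$ of an extremal problem about a single item, in which communication does not appear. Every ratio below $\rho_n$ is achievable with polynomial communication, and every ratio above it requires $2^{\Omega(m)}$ bits.
\item For two bidders, $0.747<\rho_2<0.749$. In particular, there is a simultaneous $0.747$-approximation with polynomial communication.
\end{itemize}
The ratio $0.747$ exceeds the known barriers of $20/27$ for deciding the optimal welfare and $179/240$ for allocating deterministically. So, for general XOS valuations, allocating is strictly easier than deciding, and randomization strictly helps.
\end{abstract}

\section{Introduction}

An auctioneer who hears only one short message from each bidder has two ways to serve a bidder. She can rely on a bundle that the bidder reported. Or she can use all the messages together to guess at a bundle that the bidder did not report. The second option produces welfare that the auctioneer cannot certify, which is why a simultaneous protocol can find allocations better than any it can recognize~\cite{BMW}.

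We show that, for XOS valuations, these two options account for the full power of simultaneous protocols with subexponential communication. This gives an exact formula for the best approximation ratio. We then evaluate the formula for two bidders to within $0.001$.

\subsection{Simultaneous Auctions: What Was Known}

With interaction, the best ratio that polynomial communication can guarantee for two XOS bidders is $3/4$~\cite{DS,Feige}. Braverman, Mao and Weinberg~\cite{BMW} showed that a randomized simultaneous protocol matches this in expectation if all clauses are binary. They also showed that \emph{deciding} the optimal welfare within a factor better than $20/27$ requires exponential simultaneous communication. For general XOS valuations their guarantee is $23/32-\eps$, and their first open question is whether $3/4$ can be reached.

Assadi, Khandeparkar, Saxena and Weinberg~\cite{AKSW} later proved that beating $179/240$ requires exponential communication for simultaneous protocols that are deterministic, or that succeed with probability noticeably above $1/2$. Their theorem does not cover guarantees in expectation. To our knowledge, the published bounds on the expected ratio for two XOS bidders have remained $23/32$ and $3/4$.

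\subsection{A Formula for the Optimal Ratio}

The formula concerns one item. At most one bidder is its rightful owner, and each bidder sees a signal about who that is and what the item is worth.

\begin{definition}[Gadget]\label{def:gadget}
An $n$-bidder \emph{gadget} is a finitely supported joint distribution of signals $X=(X_1,\dots,X_n)$ and values $u=(u_1,\dots,u_n)\ge 0$ such that at most one $u_i$ is nonzero and $\mu:=\E[\sum_i u_i]>0$. Each bidder has two possible bids:
\begin{itemize}
\item the \emph{sampled bid} $a_i$, a fresh draw from the law of $u_i$ given $X_i$ (given $(X,u)$, these $n$ draws are independent);
\item the \emph{inferred bid} $\bar u_i=\E[u_i\mid X_1,\dots,X_n]$.
\end{itemize}
For $K\subseteq[n]$, let $W_K$ be the expected highest bid when bidders in $K$ use sampled bids and the others use inferred bids. Define
\[
\rho_n=\inf_{\text{gadgets}}\ \max_{K\subseteq[n]}\ \frac{W_K}{\mu}.
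\]
\end{definition}

\begin{theorem}\label{thm:formula}
Fix $n\geq2$ and $\eps>0$. There is a randomized simultaneous protocol with polynomial communication that obtains a $(\rho_n-\eps)$-approximation for $n$ XOS bidders. Every randomized simultaneous protocol that obtains a $(\rho_n+\eps)$-approximation uses $2^{\Omega(m)}$ bits.
\end{theorem}

\begin{theorem}\label{thm:two}
We have $0.747<\frac{189}{253}\le\rho_2<0.749$.
\end{theorem}

Theorem~\ref{thm:formula} combines Theorems~\ref{thm:protocol} and~\ref{thm:lower}, and Theorem~\ref{thm:two} combines Propositions~\ref{prop:ineq} and~\ref{prop:gadget}.

\subsection{Extensions and Implications}

The lower bounds of~\cite{BMW} and~\cite{AKSW} use binary XOS valuations, so they hold for general XOS valuations too. Since
\[
\frac{23}{32}\approx0.7188\ <\ \frac{20}{27}\approx0.7407\ <\ \frac{179}{240}\approx0.7458\ <\ \rho_2,
\]
two separations known for the binary class now hold for the whole XOS class. Simultaneous allocation is strictly easier than simultaneous decision, and randomized simultaneous allocation is strictly easier than deterministic simultaneous allocation.

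Theorem~\ref{thm:formula} also holds for binary XOS valuations, with the infimum restricted to gadgets with values in $\{0,1\}$. Both halves of the proof preserve this restriction.

\subsection{Preliminaries and Roadmap}

A \emph{clause} is a vector $a\in\mathbb{R}_{\ge0}^m$, and $a(S)$ is the sum of its entries in $S\subseteq[m]$. A valuation is \emph{XOS} if it is a maximum of clauses, and \emph{binary XOS} if these clauses have entries in $\{0,1\}$. Entries of input clauses are integers of at most $b$ bits, and polynomial communication means $\poly(m,b)$ bits. Our lower bounds need only a constant $b$, depending on $n$ and $\eps$.

We write $\SW(v)$ for the maximum of $\sum_i v_i(S_i)$ over pairwise disjoint $S_1,\dots,S_n$. In a \emph{simultaneous protocol}, each bidder sends one message that depends on her valuation, and the auctioneer allocates using only the messages. As in~\cite{BMW}, public and private coins are allowed and computation is unrestricted. The protocol is an \emph{$\alpha$-approximation} if its expected welfare is at least $\alpha\SW(v)$ on every profile $v$.

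Section~\ref{sec:warmup} works out the binary case. Section~\ref{sec:protocol} gives the protocol, and Section~\ref{sec:lower} gives the lower bounds. Related work and the two longer proofs are in the appendices.

\section{Warmup: Recovering $3/4$ for Binary Valuations}\label{sec:warmup}

For two bidders it is convenient to use the \emph{losses} $L_K=\mu-W_K$. Both bids of bidder $i$ have mean $\E[u_i]$, so $L_K$ is the expected lower bid:
\[
L_{12}=\E\min(a_1,a_2),\quad L_1=\E\min(a_1,\bar u_2),\quad L_2=\E\min(\bar u_1,a_2),\quad L_\emptyset=\E\min(\bar u_1,\bar u_2).
\]
In the \emph{coin gadget}, the signals are constant and a uniformly random bidder has value $1$. It has $\mu=1$, $L_{12}=L_1=L_2=1/4$ and $L_\emptyset=1/2$.

No gadget with values in $\{0,1\}$ is harder. Put $f=\E[u_1\mid X_1]$ and $g=\E[u_2\mid X_1]$. Then $f+g\le1$, so
\[
L_1=\E[a_1\bar u_2]=\E[fg]\le\tfrac14\E[(f+g)^2]\le\mu/4 .
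\]
The binary version of the formula therefore equals $3/4$, in agreement with~\cite{BMW}.

This argument uses the identity $\min(a_1,\bar u_2)=a_1\bar u_2$. With general values, the minimum is concave rather than linear in $\bar u_2$. Our analysis of that case will use all four choices of $K$.

\section{From Gadgets to Protocols}\label{sec:protocol}

By the minimax theorem, it is enough to design a protocol for each prior over profiles, possibly correlated. Given the prior, a bidder can compute the posterior distribution of her contribution to the optimal allocation. She reports its item-by-item marginals and one sample from it.

\begin{theorem}\label{thm:protocol}
For all $n,m,b$ and $0<\eps<1/2$, there is a randomized simultaneous $(1-2\eps)\rho_n$-approximation in which each bidder sends $O\big(\frac{mb}{\eps}\log\frac{nmb}{\eps}\big)$ bits.
\end{theorem}

\begin{proof}
Fix a prior over profiles $v$ with $\E[\SW(v)]>0$. For each profile, fix an optimal allocation and, for each bidder, a clause that attains her value for her bundle. Let $u_{ij}$ be the entry of bidder $i$'s clause at item $j$ if she receives $j$, and $0$ otherwise. Then $\sum_{i,j}u_{ij}=\SW(v)$, at most one bidder has $u_{ij}>0$ for each $j$, and the clause $u_i=(u_{ij})_j$ satisfies
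\begin{equation}\label{eq:dominated}
u_i(S)\le v_i(S)\qquad\text{for all }S\subseteq[m].
\end{equation}

\emph{Rounding.} We decrease $u$ twice, which preserves the last two properties. First, round every positive entry down to a power of $1+\eps$. This loses at most an $\eps$ fraction of the total and leaves $D=O(b/\eps)$ possible positive values.

Second, let $\gamma=\eps/(nmD)$. For each positive value $w$, let $\pi=\Pr[u_{ij}=w\mid v_i]$. When $u_{ij}=w$, keep this entry with probability $\gamma\lfloor\pi/\gamma\rfloor/\pi$, and otherwise set it to $0$. Every $w$ with $\pi>0$ satisfies $w\le v_i(\{j\})\le\SW(v)$, so the expected loss is at most $nmD\gamma\,\E[\SW(v)]$. After both steps,
\[
\E\Big[\sum_{i,j}u_{ij}\Big]\ge(1-2\eps)\,\E[\SW(v)].
\]

\emph{Messages.} Let $X_{ij}$ be the law of $u_{ij}$ given $v_i$. It gives each positive value a probability that is a multiple of $\gamma$, so it has a description of $O(D\log(1/\gamma))$ bits. Bidder $i$ sends $X_{i1},\dots,X_{im}$, together with a clause $a_i$ drawn privately from the law of $u_i$ given $v_i$. This clause also satisfies~\eqref{eq:dominated}.

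\emph{Allocation.} Choose an item $j$ uniformly at random, and give bidder $i$ the signal $(j,X_{ij})$ and the value $u_{ij}$. This defines a gadget. By the tower property, the law of $u_{ij}$ given $X_{ij}$ is $X_{ij}$ itself. Given $(v,u)$, the entries $a_{1j},\dots,a_{nj}$ are independent with laws $X_{1j},\dots,X_{nj}$. So they are the sampled bids of this gadget. Its inferred bids are $\bar u_{ij}=\E[u_{ij}\mid X_{1j},\dots,X_{nj}]$, which the auctioneer can compute. She picks the set $K$ that maximizes $W_K$ for this gadget. She gives each item $j$ to the highest bidder, breaking ties by index, where $i$ bids $a_{ij}$ if $i\in K$ and $\bar u_{ij}$ otherwise.

\emph{Welfare.} By~\eqref{eq:dominated}, the resulting allocation $(S_i)_i$ has welfare at least
\[
\sum_{i\in K}a_i(S_i)+\sum_{i\notin K}u_i(S_i).
\]
The recipient of item $j$ is a function of $(X_{ij},a_{ij})_{i\in[n]}$, and given these variables each $u_{ij}$ has mean $\bar u_{ij}$. Hence the displayed sum has expectation
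\[
mW_K\ge\rho_n\,\E\Big[\sum_{i,j}u_{ij}\Big]\ge(1-2\eps)\rho_n\,\E[\SW(v)].
\]

\emph{Removing the prior.} Consider the finite zero-sum game in which one player picks a deterministic simultaneous protocol with the stated message length and the other picks a profile $v$. The payoff is the welfare minus $(1-2\eps)\rho_n\SW(v)$. By fixing the coins above, every prior admits a deterministic protocol with nonnegative expected payoff. (This is trivial if $\E[\SW(v)]=0$.) The minimax theorem gives a distribution over protocols with nonnegative expected payoff on every profile. The parties sample from it with public coins.
\end{proof}

\subsection{The Guarantee for Two Bidders}

\begin{proposition}\label{prop:ineq}
Every two-bidder gadget satisfies
\[
150L_{12}+50L_1+50L_2+3L_\emptyset\le64\mu .
\]
Hence some loss is at most $\frac{64}{253}\mu$, and $\rho_2\ge\frac{189}{253}$.
\end{proposition}

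The proof is in Appendix~\ref{app:ineq}. We add to the losses two quantities that have mean zero because each bidder's posterior is calibrated. The sum can then be bounded separately for each pair of signals. A piecewise linearity argument reduces that bound to four one-parameter families of inequalities.

\section{Lower Bounds}\label{sec:lower}

Every gadget yields a hard distribution. Take an independent copy of the gadget for each item. Bidder $i$'s values form one \emph{planted} clause, which we hide among exponentially many \emph{decoys} made of her sampled bids. She cannot tell the planted clause from the decoys. A short message therefore tells the auctioneer almost nothing about it beyond what the signals reveal.

If the bidder's value for her bundle comes from a decoy, she contributes her sampled bids. If it comes from the planted clause, she contributes roughly her inferred bids. So the welfare per item is at most about $\max_KW_K$. Appendix~\ref{app:lower} proves the following.

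\begin{theorem}\label{thm:lower}
For every $n$ and $\eps>0$ there are $c,H>0$ such that, for all large $m$, every randomized simultaneous $(\rho_n+\eps)$-approximation needs messages of more than $e^{cm}$ bits. This holds even if all clause entries lie in $\{0,1,\dots,H\}$.
\end{theorem}

The next gadget shows that the bound on $\rho_2$ in Proposition~\ref{prop:ineq} is within $0.002$ of the truth.

\begin{proposition}\label{prop:gadget}
$\rho_2<0.749$.
\end{proposition}

\begin{proof}
Draw $N\sim\mathrm{Bin}(19,1/2)$. A uniformly random bidder, the \emph{leader}, gets signal $N+1$, and the other gets signal $N$. The leader owns the item with probability $9/10$, and otherwise the other bidder does. An owner with signal $k$ has value $(10/9)^k$.

A bidder with signal $k$ is the leader with probability $\binom{19}{k-1}/\binom{20}{k}=k/20$. So her sampled bid is $(10/9)^k$ with probability $z_k=0.1+0.04k$, and $0$ otherwise. Put $T=(10/9)^N$. The inferred bids are $T$ for the leader and $T/10$ for the other bidder. Therefore
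\[
\mu=1.1\,\E T,\qquad L_{12}=\E[Tz_Nz_{N+1}],\qquad L_1=L_2=\tfrac12\E[T(z_N+0.1z_{N+1})],\qquad L_\emptyset=0.1\,\E T.
\]
Reweighting by $T/\E T$ turns the law of $N$ into $\mathrm{Bin}(19,10/19)$, which has mean $10$ and variance $90/19$. Thus
\[
\frac{L_{12}}{\E T}=0.5\cdot0.54+0.04^2\cdot\frac{90}{19}>0.277,\qquad \frac{L_1}{\E T}=\frac{L_2}{\E T}=\frac{0.5+0.054}{2}=0.277.
\]
Now mix this gadget with the coin gadget, letting both signals reveal which one is used. Choose the mixing probabilities so that the coin gadget supplies $2/5$ of the total $\mu$. As fractions of $\mu$, each of $L_{12},L_1,L_2$ is then at least $\frac35\cdot\frac{0.277}{1.1}+\frac25\cdot\frac14>0.251$, and $L_\emptyset$ is $\frac35\cdot\frac1{11}+\frac25\cdot\frac12>0.251$.
\end{proof}

\section{Discussion and Open Problems}

Theorem~\ref{thm:formula} identifies the threshold between polynomial and exponential communication for every fixed number of XOS bidders. For two bidders the threshold is $0.748\pm0.001$, so interaction improves the best ratio by less than $0.003$. Three questions remain.
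\begin{itemize}
\item We have not found a closed form for $\rho_2$, and we do not know whether a finite gadget attains the infimum.
\item Our protocol comes from the minimax theorem and uses public coins. An explicit protocol with the same guarantee, in the spirit of the sketches of~\cite{BMW}, would be of interest.
\item The formula does not cover deterministic protocols, for which the bounds of~\cite{BMW,AKSW} are $23/32$ and $179/240$.
\end{itemize}

\appendix

\section{Further Related Work}

Dobzinski, Nisan and Oren~\cite{DNO} and Assadi~\cite{Assadi} proved polynomial inapproximability for simultaneous auctions with many bidders. Ron, Thomas, Weinberg and Zhang~\cite{RTWZ} found the optimal deterministic simultaneous ratio, $(\sqrt5-1)/2$, for one XOS bidder and one single-minded bidder. Qiu~\cite{Qiu} gave a simultaneous $0.771$-approximation for two matroid rank valuations, a subclass of binary XOS.

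Several of our ingredients have earlier sources. Hiding a useful clause among indistinguishable decoys appears in~\cite{DNO,Assadi,BMW}, and Lemma~\ref{lem:info} adapts the information argument of~\cite{BMW}. The route from protocols for correlated priors to worst-case protocols through Yao's principle is discussed in~\cite{DNO}. Item-by-item contributions to the optimum under a prior are used by Feldman, Gravin and Lucier~\cite{FGL} to set prices.

The posteriors in a gadget form what is called a coherent distribution, or a feasible joint distribution of beliefs~\cite{BP,ABST}. Bounding functionals of such distributions by adding terms of mean zero is a standard method in that literature. Ladders of adjacent signals, as in Proposition~\ref{prop:gadget}, are familiar from there and from the two-envelope puzzle.

\section{Missing Proof of Section~\ref{sec:protocol}}\label{app:ineq}

Here we prove Proposition~\ref{prop:ineq}. All decimals in identities are exact.

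\subsection{Reduction to a Pointwise Inequality}

For $r\ge0$, define the following functions of the signals:
\begin{align*}
p&=\Pr[u_1>0\mid X], & p_r&=\Pr[u_1>r\mid X], & x&=\E[p\mid X_1], & x_r&=\E[p_r\mid X_1],\\
q&=1-p, & q_r&=\Pr[u_2>r\mid X], & y&=\E[q\mid X_2], & y_r&=\E[q_r\mid X_2].
\end{align*}
Since $u_1u_2=0$, we have $p_r\le p$, $q_r\le q$, $x_r\le x$ and $y_r\le y$. Write $\bar u_1=ps$ and $\bar u_2=qt$, with $s=0$ if $p=0$ and $t=0$ if $q=0$. Then
\[
L_{12}=\E\int_0^\infty x_ry_r\,dr,\qquad L_1=\E\int_0^{qt}x_r\,dr,\qquad L_2=\E\int_0^{ps}y_r\,dr.
\]
Let $\kappa(z)=\frac54(1-10z)^+$ and
\begin{align*}
Z_1&=\int_0^\infty\Big[8x_r(p_r-x_r)+(6-\kappa(x_r))\big((1-x)p_r-qx_r\big)\Big]dr,\\
Z_2&=\int_0^\infty\Big[8y_r(q_r-y_r)+(6-\kappa(y_r))\big((1-y)q_r-py_r\big)\Big]dr.
\end{align*}
We have $\E[Z_1\mid X_1]=0$, because $\E[p_r\mid X_1]=x_r$ and $\E[q\mid X_1]=1-x$. Likewise $\E[Z_2\mid X_2]=0$.

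The coefficient of $p_r$ in $Z_1$ is nonincreasing in $r$. Also $0\le p_r\le p$ and $\int p_r\,dr=ps$. So replacing $p_r$ by $p\one_{r<s}$ cannot decrease $Z_1$. The same holds for replacing $q_r$ by $q\one_{r<t}$ in $Z_2$. Adding $\E[Z_1+Z_2]=0$ to the losses and making these replacements gives
\begin{equation}\label{eq:reduce}
15L_{12}+5L_1+5L_2\le6\mu+\E[\Phi],\qquad \Phi:=-6psx-6qty+\int_0^\infty g_r(x_r,y_r)\,dr,
\end{equation}
where
\begin{align*}
g_r(z,w)&=G_{\alpha_r,\beta_r}(z,w)-p(1-x)\kappa(z)\one_{r<s}-q(1-y)\kappa(w)\one_{r<t},\\
G_{\alpha,\beta}(z,w)&=\alpha z+\beta w-Q(z,w)+qz\kappa(z)+pw\kappa(w),\\
Q(z,w)&=8z^2+8w^2-15zw,\\
\alpha_r&=5\cdot\one_{r<qt}+8p\one_{r<s}-6q,\qquad \beta_r=5\cdot\one_{r<ps}+8q\one_{r<t}-6p.
\end{align*}

\begin{lemma}\label{lem:pointwise}
Let $p,x,y\in[0,1]$, $q=1-p$ and $s,t\ge0$, with $s=0$ if $p=0$ and $t=0$ if $q=0$. For all step functions of bounded support with $0\le x_r\le x$ and $0\le y_r\le y$,
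\begin{equation}\label{eq:target}
\Phi\le\tfrac14(ps+qt)+\tfrac3{20}|ps-qt|.
\end{equation}
\end{lemma}

Since $\E|ps-qt|=\mu-2L_\emptyset$, the lemma and~\eqref{eq:reduce} give
$15L_{12}+5L_1+5L_2\le6.4\mu-0.3L_\emptyset$. This is Proposition~\ref{prop:ineq}. It remains to prove the lemma.

\subsection{Bounds on the Integrand}

For a pair of coefficients $(\alpha,\beta)$, write
\[
\sigma=\alpha+\beta,\qquad\Delta=\alpha-\beta,\qquad R=\frac{31\sigma^2+\Delta^2}{124}.
\]

\begin{lemma}\label{lem:layer}
For all $z,w\ge0$:
\begin{enumerate}
\item[(i)] $G_{\alpha,\beta}(z,w)\le R+\frac1{32}$.
\item[(ii)] If $\sigma-|\Delta|/31\ge\frac12$, then $G_{\alpha,\beta}(z,w)\le R$.
\item[(iii)] If $\sigma\le0$, then $G_{\alpha,\beta}(z,w)\le(\max(\alpha,\beta)^2+1)/32$.
\item[(iv)] If $p\le\frac12$ and $\max(ps,t)\le r<s$, then $g_r(z,w)\le-\theta p(1-x)+\frac25p^2$, where $\theta:=\frac54(1-2p)$.
\end{enumerate}
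\end{lemma}

\begin{proof}
We have $Q(z,w)=\frac14(z+w)^2+\frac{31}4(z-w)^2$. Completing the square gives
\[
\alpha z+\beta w-Q(z,w)=R-Q(z-z^*,w-w^*),\qquad z^*=\tfrac12(\sigma+\tfrac{\Delta}{31}),\quad w^*=\tfrac12(\sigma-\tfrac{\Delta}{31}).
\]
Part (i) follows because $z\kappa(z)\le\frac1{32}$ and $p+q=1$.

In (ii), $z^*,w^*\ge\frac14$. For all real $\xi,\eta$ we have $Q(\xi,\eta)\ge\frac{31}{32}\max(\xi^2,\eta^2)\ge\frac{31}{32}(q\xi^2+p\eta^2)$. So it suffices to show $\frac{31}{32}(\frac14-z)^2\ge z\kappa(z)$ for $0\le z\le\frac1{10}$. This reads $431z^2-55.5z+1.9375\ge0$, and the discriminant is $-260$.

For (iii), note that $Q(z,w)\ge8(z-w)^2$ for $z,w\geq0$, so
\begin{equation}\label{eq:square}
\gamma(z-w)-Q(z,w)\le\gamma^2/32\qquad\text{for all real }\gamma.
\end{equation}
If, say, $\alpha\ge\beta$, then $\sigma\le0$ gives $\alpha z+\beta w\le\alpha(z-w)$. Apply~\eqref{eq:square} and $z\kappa(z)\le\frac1{32}$.

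In (iv), $(\alpha_r,\beta_r)=(14p-6,-6p)$. We have $\kappa\le\frac54$, and $(1-x)\kappa(z)\ge\theta(1-x-10z)$ because $0\le\theta\le\frac54$. Hence
\[
g_r(z,w)\le-\theta p(1-x)+(-25p^2+25.25p-4.75)z-4.75pw-Q(z,w).
\]
The coefficient of $z$ is at most $3.5p$, since $21.75^2<4\cdot25\cdot4.75$. Apply~\eqref{eq:square} with $\gamma=3.5p$, and use $3.5^2/32<\frac25$.
\end{proof}

We also need a way to move multiples of $-x$ into the integral. Let $\lambda_r$ be a step function with $\int\lambda_r\,dr=B$, and let $\lambda_r^-=\max(-\lambda_r,0)$. Since $0\le x-x_r\le1$,
\[
-Bx\le-\int\lambda_rx_r\,dr+\int\lambda_r^-\,dr.
\]
We call this \emph{spreading $-Bx$ with density $\lambda$}. It lowers the coefficient $\alpha_r$ by $\lambda_r$ at an additive \emph{cost} of $\int\lambda^-_r\,dr$. Spreading a multiple of $-y$ lowers $\beta_r$ in the same way. Wherever we apply (i)--(iii) below, we first drop the last two terms of $g_r$, which are nonpositive.

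\subsection{Proof of Lemma~\ref{lem:pointwise}}

Fix $p,x,y$, and suppose first that $0<p<1$. The largest possible $\Phi$ is obtained by maximizing $g_r$ over $[0,x]\times[0,y]$ separately for each $r$. This maximum depends on $r,s,t$ only through the comparisons of $r$ with $s,t,ps,qt$. It is $0$ for $r\ge\max(s,t)$, because $\kappa\le6$ and $Q\geq 0$.

So the largest possible $\Phi$ is a linear function of $(s,t)$ on each closed sector of the quadrant on which the order of $s,t,ps,qt$ is fixed. The right side of~\eqref{eq:target} is linear on these sectors too. It therefore suffices to check their boundary rays. Up to scaling and exchanging the bidders, these are
\[
(s,t)=(1,0),\qquad(1,1),\qquad(1,p),\qquad(1/p,1/q).
\]
If $p\in\{0,1\}$, the same symmetries leave only $(s,t)=(1,0)$ with $p=1$, which Case~1 includes.

\paragraph{Case 1: $(s,t)=(1,0)$.} We must show $\Phi\le\frac25p$. On $[0,1)$ we have $\alpha_r=14p-6$ and $\beta_r=5\cdot\one_{r<p}-6p$.

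If $p\ge\frac12$, spread $-6px$ uniformly on $[0,1)$. The coefficients become at most $(8p-6,5-6p)$, so (i) gives
\[
\Phi-\tfrac25p\le\frac{31(2p-1)^2+(14p-11)^2}{124}+\frac1{32}-\frac25p.
\]
The right side is convex in $p$ and negative at $p=\frac12$ and $p=1$.

If $p<\frac12$, put $\tau=\theta q=1.25-3.75p+2.5p^2$. By (iv), the interval $[p,1)$ contributes at most
\begin{equation}\label{eq:top}
-\tau p(1-x)+\tfrac25p^2q.
\end{equation}
The total multiple of $x$ is now $-(6-\tau)px$. Spread it uniformly on $[0,p)$. The coefficients there become $(14p-12+\tau,5-6p)$, whose sum is negative. By (iii),
\[
\frac\Phi p\le\frac{(5-6p)^2+1}{32}-\tau+\frac25pq=-0.4375+2.275p-1.775p^2<0.3 .
\]

\paragraph{Case 2: $(s,t)=(1,1)$.} By symmetry assume $\delta:=p-q\ge0$. We must show $\Phi\le\frac14+\frac3{20}\delta$. On $[0,1)$ we have $\alpha_r=14p-6+5\cdot\one_{r<q}$ and $\beta_r=14q-6+5\cdot\one_{r<p}$.

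Let $h=(5-11q)^+$. Let $e_r=-hq/p$ on $[0,p)$ and $e_r=h$ on $[p,1)$, so that $\int_0^1e_r\,dr=0$. Spread $-6px$ and $-6qy$ on $[0,1)$ with the respective densities
\[
11p-5+5\cdot\one_{r<q}-e_r\qquad\text{and}\qquad11q-5+5\cdot\one_{r<p}+e_r.
\]
Both are nonnegative, since $5-11q\le h\le11p-5$. The new coefficients are $(3p-1+e_r,\,3q-1-e_r)$. They have $\sigma=1$ and $|\Delta|=|3\delta+2e_r|\le13$, so (ii) gives
\[
\Phi\le\frac14+\frac{9\delta^2+4h^2q/p}{124}.
\]
We need $9\delta^2+4h^2q/p\le18.6\delta$. This is clear if $h=0$. Otherwise $\delta>\frac1{11}$, $2h=11\delta-1$ and $q/p=(1-\delta)/(1+\delta)$. Then $1+\delta$ times the difference of the two sides is
\[
112\delta^3-133.4\delta^2+41.6\delta-1=(\delta-0.58)^2(112\delta-3.48)+(0.170672-0.1136\delta)>0 .
\]

\paragraph{Case 3: $(s,t)=(1,p)$.} We must show $\Phi\le\frac p2-\frac{p^2}{10}$. The coefficients are $(14p-6+5\cdot\one_{r<pq},\,13-14p)$ on $[0,p)$, and $(14p-6,-6p)$ on $[p,1)$.

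If $p<\frac12$, put $\tau=\theta q$ and bound the contribution of $[p,1)$ by~\eqref{eq:top}, using (iv). Otherwise put $\tau=0$. On $[0,p)$, spread $-6pqy$ uniformly, and spread $-(6-\tau)px$ with density $1+5p-\tau+5\cdot\one_{r<pq}$. The coefficients on $[0,p)$ become $(9p-7+\tau,\,7-8p)$, with
\[
\sigma=p+\tau,\qquad\Delta=17p-14+\tau .
\]
In the rest of this case, $R$ refers to this pair.

\emph{Range $p<\frac12$.} The cost of spreading is $p^2(\tau-1-5p)^+\le p^2(0.25-7.5p)^+\le p/480$. Since $\frac1{32}+\frac1{480}=\frac1{30}$, part (i) gives $\Phi/p\le R+\frac1{30}-\tau+\frac25pq$. Here
\[
124R=211-551p+540p^2-360p^3+200p^4.
\]
Therefore
\begin{align*}
124\Big(\frac12-\frac p{10}-\frac\Phi p\Big)&\ge\tfrac{28}{15}+24p-180.4p^2+360p^3-200p^4\\
&=(p-0.4)^2(200pq+11.6)+1.28p+\tfrac4{375}>0 .
\end{align*}

\emph{Range $\frac12\le p\le\frac34$.} Now spreading costs nothing, and $124R=320p^2-476p+196$. Use (i) on $[0,p)$ and (iii) on $[p,1)$. Since $0\le q(14p-6)\le\frac87$,
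\[
\Phi\le pR+\frac{q(14p-6)^2+1}{32}\le pR+\frac p2-\frac{41}{224}.
\]
The function $pR+p^2/10$ is convex on this range and is below $0.18<\frac{41}{224}$ at both endpoints. This gives the required bound.

\emph{Range $p\ge\frac34$.} Again spreading costs nothing, and $R$ is given by the same formula. On $[0,p)$ we have $\sigma\geq\frac34$ and $|\Delta|\le3$, so (ii) applies. On $[p,1)$ use (i), with $\frac1{32}\le\frac4{124}$. This gives
\[
124\Phi\le p(320p^2-476p+196)+q\big(31(8p-6)^2+(20p-6)^2+4\big).
\]
Since $q\le\frac14$,
\begin{align*}
124\Big(\frac p2-\frac{p^2}{10}-\Phi\Big)&\ge9.6-157.2q+1055.6q^2-2064q^3\\
&=(q-0.1)^2(642.8-2064q)+(3.172-8q)>0 .
\end{align*}

\paragraph{Case 4: $(s,t)=(1/p,1/q)$.} By symmetry assume $\delta:=q-p\ge0$, so that $\theta=\frac54\delta$. We must show $\Phi\le\frac12$. By (iv), the interval $[1/q,1/p)$ contributes at most
\[
\tfrac1q\big(-\theta\delta(1-x)+\tfrac25p\delta\big).
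\]
On $[0,1/q)$ we have $\alpha_r=14p-6+5\cdot\one_{r<1}$ and $\beta_r=14q-6+5\cdot\one_{r<1}$. On this interval, spread $-(6-\theta\delta/q)x$ with density $5\cdot\one_{r<1}+q-\theta\delta$, and spread $-6y$ with density $5\cdot\one_{r<1}+q$. The cost is $\frac pq(\theta\delta-q)^+\le\frac{p\delta}{4q}$, because $\theta\le\frac54$ and $q\ge\delta$. The new coefficients are constant, with
\[
\sigma=1-\delta+\tfrac54\delta^2,\qquad\Delta=-14\delta+\tfrac54\delta^2.
\]
We have $\sigma-|\Delta|/31\ge1-\frac32\delta+\frac54\delta^2\ge0.55$. So (ii) gives $q\Phi\le R-\frac54\delta^2+\frac{13}{20}p\delta$, where
\[
124R=31-62\delta+304.5\delta^2-112.5\delta^3+50\delta^4.
\]
Substituting $p=(1-\delta)/2$ and $q=(1+\delta)/2$ yields
\[
124q\big(\tfrac12-\Phi\big)\ge\delta\,(52.7-109.2\delta+112.5\delta^2-50\delta^3).
\]
The cubic is decreasing, as its derivative has negative discriminant and negative leading coefficient. It equals $6$ at $\delta=1$. So the right side is nonnegative. This completes the proof of Lemma~\ref{lem:pointwise}. \qed

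\section{Missing Proof of Section~\ref{sec:lower}}\label{app:lower}

Here we prove Theorem~\ref{thm:lower}. We use Pinsker's inequality and Hoeffding's inequality. The latter says that a sum of $m$ independent variables in $[0,H]$ exceeds its mean by more than $\zeta m$ with probability at most $e^{-2\zeta^2m/H^2}$.

Choose a gadget with $\max_KW_K<(\rho_n+\eps/2)\mu$. The quantities $W_K$ and $\mu$ are continuous and homogeneous in the finitely many positive values of the gadget. So we may assume that these values are integers, at most $H$. Put
\[
\zeta=\frac{\eps\mu}{4(n+1)},\qquad c=\frac{\zeta^2}{2nH^2},\qquad\ell=\lceil e^{2cm}\rceil,
\]
and draw a profile as follows.
\begin{enumerate}
\item For each item $j$, independently draw $(X_{ij},u_{ij})_{i\in[n]}$ from the gadget, and let $\bar u_{ij}$ be the inferred bids. In this appendix, $X_i$, $u_i$ and $\bar u_i$ denote vectors indexed by items, and $X$ and $u$ collect them over all bidders.
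\item For each bidder $i$, independently draw $\ell-1$ decoy clauses from the law of $u_i$ given $X_i$. This law is a product over the items.
\item Insert $u_i$ among these decoys at an independent uniform position $k_i\in[\ell]$. Let $v_i$ be the maximum of the resulting clauses $A_i^1,\dots,A_i^\ell$.
\end{enumerate}
The planted clauses have disjoint supports, so $\E[\SW(v)]\ge\mu m$. By fixing the coins, it suffices to show that every deterministic protocol with messages of length $C\le e^{cm}$ has expected welfare below $(\rho_n+\eps)\mu m$. Let $\Pi=(\Pi_1,\dots,\Pi_n)$ be its messages and $(S_1,\dots,S_n)$ its allocation.

\begin{lemma}\label{lem:info}
$I(\Pi;u\mid X)\le nC/\ell$.
\end{lemma}

\begin{proof}
Given $X_i$, the clauses $A_i^1,\dots,A_i^\ell$ are i.i.d., and the whole list is independent of $k_i$. The message $\Pi_i$ is a function of this list. Hence
\[
I(\Pi_i;u_i\mid X_i)\le I(\Pi_i;u_i,k_i\mid X_i)=\frac1\ell\sum_{k=1}^\ell I(\Pi_i;A_i^k\mid X_i)\le\frac1\ell I(\Pi_i;A_i^1,\dots,A_i^\ell\mid X_i)\le\frac C\ell .
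\]
Given $(X,u)$, the messages are independent, and the law of $\Pi_i$ depends only on $(X_i,u_i)$. Writing $\mathbb H$ for entropy, we get
\[
I(\Pi;u\mid X)=\mathbb H(\Pi\mid X)-\sum_i\mathbb H(\Pi_i\mid X_i,u_i)\le\sum_iI(\Pi_i;u_i\mid X_i)\le\frac{nC}{\ell}.\qedhere
\]
\end{proof}

We show that two events hold with probability $1-o(1)$ as $m\to\infty$.

\emph{Event 1: $u_i(S_i)\le\bar u_i(S_i)+\zeta m$ for every $i$.} Let $u'$ be a fresh draw from the law of $u$ given $X$. By Lemma~\ref{lem:info} and Pinsker's inequality, the laws of $(X,\Pi,u)$ and $(X,\Pi,u')$ are within total variation distance $\sqrt{nC/\ell}=o(1)$. Given $(X,\Pi)$, the set $S_i$ is fixed, and the entries of $u_i'$ are independent with means $\bar u_{ij}$. By Hoeffding's inequality, the event holds for $u'$ with probability $1-o(1)$. So it does for $u$.

\emph{Event 2: for every $K\subseteq[n]$ and every choice of one decoy $a_i$ for each $i\in K$,}
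\[
\sum_{j=1}^m\max\Big(\{a_{ij}:i\in K\}\cup\{\bar u_{ij}:i\notin K\}\Big)\le(W_K+\zeta)m.
\]
Number the decoys as they were drawn in step~2. For a fixed $K$ and fixed decoy numbers, the summands are i.i.d.\ in $[0,H]$ with mean $W_K$. There are $\ell^n\le2^ne^{\zeta^2m/H^2}$ such choices. By Hoeffding's inequality and a union bound, the event fails with probability at most $2^ne^{-\zeta^2m/H^2}$.

Suppose both events hold. Let $K$ be the set of bidders $i$ for whom some decoy $a_i$ attains $v_i(S_i)$. The sets $S_i$ are disjoint, so
\[
\sum_iv_i(S_i)\le\sum_{i\in K}a_i(S_i)+\sum_{i\notin K}\bar u_i(S_i)+n\zeta m\le\big(W_K+(n+1)\zeta\big)m\le\big(\rho_n+\tfrac34\eps\big)\mu m .
\]
The welfare never exceeds $Hm$. So its expectation is at most $(\rho_n+\frac34\eps)\mu m+o(m)$, which is below $(\rho_n+\eps)\mu m$ for large $m$. \qed

\end{document}
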